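\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\T}{^\top}
\newcommand{\oprocend}{\relax\ifmmode\else\unskip\hfill\fi$\square$}
\def\algo/{{\scshape Resonant Tracking Feedback}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Nonconvex Feedback Optimization without Communication\\
for Aggregative and Networked Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
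\maketitle

\begin{abstract}
Feedback laws that minimize a sum of coupled private costs normally rely on a
communication network. If the messages are dropped, they settle at a Nash
equilibrium and not at the optimum. This paper shows when the network can be
dispensed with. We propose \algo/, a local law with constant gains in which
undamped resonators convey gradient information through the plant, by means of a
motion that dies out. For nonlinear stable agents and nonconvex aggregative costs,
we prove exact convergence to stationary points in two settings. In the first, the
agents sense the aggregate, and the gains do not depend on the size of the team. In
the second, they sense one scalar relative output over a balanced digraph. For an
unknown linear coupling, we prove that communication can be avoided if and only if
every coupling link lies on a directed cycle. We also prove two lower bounds. No
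centralized controller improves the worst-case convergence time of the law by more
than a constant factor. No continuous periodic local law with bounded states can be
near-optimal, come to rest, and tolerate arbitrary initialization, although any two
of these properties can be achieved.
\end{abstract}

\section{Introduction}

Robot teams and electric grids are coupled through quantities that no single agent
controls, such as a barycenter or a voltage. To reduce the total cost, an agent must
account for the effect of its action on the costs of the others, and this
information is normally sent over a communication network. We ask when that network
is needed. The related work falls into two groups: (i) feedback optimization of
networks and (ii) signaling through the plant.

Feedback optimization regulates a stable plant to a solution of an optimization
problem, using gradient measurements in place of a full model~\cite{hauswirth}. For
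the aggregative problems of~\cite{li}, Carnevale, Mimmo, and Notarstefano~\cite{cmn}
gave a distributed law that handles nonlinear agents and nonconvex costs. Their
agents exchange $2d$ real signals at all times, where $d$ is the dimension of the
aggregate, and their gains depend on the graph. The model-free schemes
of~\cite{wang2,mehrnoosh} also use messages. Without messages, exact optimality is
available when the relevant multiplier is itself a physical signal, as in frequency
control~\cite{zhao}. In general, however, local gradient laws converge to a Nash
equilibrium~\cite{wang}, and a large class of local voltage controllers fails at a
task that networked ones accomplish~\cite{bolognani}. For finite action sets, the
payoff-based rule of~\cite{marden} favors efficient outcomes through persistent
random experimentation.

It is classical that control actions can carry
information~\cite{witsenhausen,kobayashi}. This has been exploited for
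robots~\cite{dieudonne}, inverters~\cite{tuladhar}, and linear-quadratic
teams~\cite{chen}. The ideas closest to our mechanism are equilibrium
propagation~\cite{scellier} and frequency propagation~\cite{anisetti}, in which a
reciprocal physical network computes its own gradient when an error signal is
injected into it. There, the network is assumed to be at equilibrium, the signal is
injected anew at every update, and the gradient is exact only in the limit of zero
amplitude. In~\cite{dong}, the symmetry of a grid model is used to tune droop gains
from local data.

The main contribution of this paper is \algo/, a finite-dimensional local law with
constant gains that exchanges no messages and brings the agents to rest on the set
of stationary points of the total cost. We are not aware of an earlier law with
these properties. Each agent records its own motion in one resonator and the motion
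it senses in another. The second record is exactly a linear combination of the first
records of the other agents, whatever the plants are. An agent can therefore
transmit a vector by steering its own record to that vector, and it may stop moving
once this is done. Our results are the following.
\begin{enumerate}[label=(\roman*)]
\item For unknown symmetric coupling, which includes aggregative problems and
linearized grids, the law converges exactly, with gains and rates independent of the
number of agents (Theorem~\ref{th:main}).
\item In the setting of~\cite{cmn}, one scalar relative measurement can replace all
the messages (Theorem~\ref{th:relative}).
\item For a general coupling pattern, communication is unnecessary exactly when
every link lies on a directed cycle (Theorem~\ref{th:iff}).
\item The convergence time is optimal up to a constant factor, even among
centralized controllers that know the plant (Theorem~\ref{th:time}).
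\item Exactness requires an initialization that no law of this kind can avoid
(Theorem~\ref{th:impossible}). A damped version needs no initialization and
tolerates noise, at the price of a small residual motion
(Theorem~\ref{th:robust}).
\end{enumerate}
Several ingredients are borrowed. The estimator in (ii) is that of~\cite{cmn}, and
fixing a conserved quantity by initialization is standard in dynamic average
consensus~\cite{kia}. We use a persistence of excitation argument as
in~\cite{anderson}. The hard cost in (iv) is a variant of the chain
of~\cite{carmon}, and the impossibility in (v) adapts the crossing argument
of~\cite{mount}.

Section~\ref{sec:problem} states the problem. Section~\ref{sec:algo} presents the
law and its convergence theorems, which are proved in Section~\ref{sec:analysis}.
Section~\ref{sec:limits} treats optimality and robustness, and
Section~\ref{sec:examples} gives two applications.

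\paragraph*{Notation}
Vectors are stacked by $\col(\cdot)$, and a symbol without agent index denotes the
stack over all agents. Norms are Euclidean or induced. The gradient of a vector map
is its transposed Jacobian, and $\nabla_1,\nabla_2$ are partial gradients. We write
$\bA:=A\otimes I$, with an identity of suitable size. Differential relations hold
for almost all $t$.

\section{Problem Formulation and Preliminaries}
\label{sec:problem}

Each of $N$ agents has state $x_i\in\R^{n_i}$, input $u_i\in\R^{m_i}$, and dynamics
\begin{equation}\label{eq:plant}
\dot x_i=p_i(x_i,u_i).
\end{equation}

\begin{assumption}\label{ass:plant}
There are maps $h_i$ with $p_i(h_i(u_i),u_i)=0$ and constants $\delta_1\ge1$ and
$\delta_2,L_p,L_h>0$ with the following properties. Under any constant input $u_i$,
\[
\norm{x_i(t)-h_i(u_i)}\le\delta_1e^{-\delta_2t}\norm{x_i(0)-h_i(u_i)}.
\]
The map $h_i$ is $L_h$-Lipschitz, and $p_i$ is $L_p$-Lipschitz in each argument.
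\oprocend
\end{assumption}

Given $\phi_j:\R^{n_j}\to\R^d$, a matrix $H\in\R^{N\times N}$, and constant offsets
$\sigma_i^0\in\R^d$, the agents want to solve
\begin{equation}\label{eq:problem}
\min_{x=h(u)}\ F(x):=\sum_{i=1}^Nf_i(x_i,\sigma_i(x)),
\qquad
\sigma_i(x):=\sum_{j=1}^NH_{ij}\phi_j(x_j)+\sigma_i^0 .
\end{equation}
The \emph{aggregative} problem of~\cite{li,cmn} is the case $H_{ij}=1/N$,
$\sigma_i^0=0$. Let $\Phi:=F\circ h$ and $\Phi_\star:=\inf\Phi$. The set of
stationary points of~\eqref{eq:problem} is $X:=\{(h(v),v)\mid\nabla\Phi(v)=0\}$.

Agent $i$ has access to $\nabla h_i$, measures $\phi_i$ and $\nabla\phi_i$ at its
current state, and measures $\nabla f_i$ at its current state and its current value
or estimate of $\sigma_i$. It does not know $p_i$, $H$, the offsets, or the other
costs. The agents share a clock but exchange no messages. Agent $i$ also measures a
scalar output $y_i=c_i(x_i)$ of its own and a scalar
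\begin{equation}\label{eq:sensing}
s_i=\sum_{j=1}^NA_{ij}y_j+s_i^0,
\end{equation}
where $A$ and the constants $s_i^0$ are unknown. We consider two cases.
\begin{itemize}
\item \emph{Direct sensing.} Agent $i$ measures $\sigma_i(x)$. Then $y_i$ and $s_i$
are the first components of $\phi_i(x_i)$ and $\sigma_i(x)$, and $A=H$.
\item \emph{Relative sensing.} The problem is aggregative, the aggregate is not
measured, and $s_i=\sum_ja_{ij}(y_i-y_j)$. Here $a_{ij}\ge0$ are the weights of a
strongly connected, weight-balanced digraph, and $A$ is its Laplacian.
\end{itemize}

\begin{assumption}\label{ass:cost}
The gradients $\nabla f_i$ and $\nabla F$ are $L$-Lipschitz, the maps $\phi_i$ and
$c_i$ are $L_\phi$-Lipschitz, and $\norm{H},\norm{A}\le L_H$. The maps $h_i$ and
$\phi_i$ have locally Lipschitz gradients, and $\Phi_\star>-\infty$. \oprocend
\end{assumption}

Convexity is not required. The main addition to the hypotheses of~\cite{cmn} is that
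every agent can move the output that the others sense.

\begin{assumption}\label{ass:signal}
There is $\gamma>0$ such that each agent knows a unit vector $\iota_i\in\R^{m_i}$
with
\[
c_i(h_i(u_i+\varsigma\iota_i))-c_i(h_i(u_i))\ge\gamma\varsigma
\qquad\text{for all }u_i\in\R^{m_i},\ \varsigma\ge0 .\tag*{$\square$}
\]
\end{assumption}

This holds with $\gamma=1$ when $u_i$ is a position reference and $y_i$ is a
coordinate of the position. Our laws keep a set-point $v_i\in\R^{m_i}$ and apply an
input $u_i$ near it.

\begin{definition}\label{def:solves}
A law \emph{solves}~\eqref{eq:problem} if, for all $x(0)$ and $v(0)$, the solution
exists for all $t\ge0$ and the following hold.
\begin{enumerate}[label=(\roman*)]
\item The signals $\nabla\Phi(v)$, $x-h(v)$, and $u-v$ are square integrable, and
the last two tend to zero.
\item If $\Phi$ is radially unbounded, then all states are bounded and $(x,u)$
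approaches $X$.
\item If $\norm{\nabla\Phi}^2\ge2\kappa(\Phi-\Phi_\star)$ for some $\kappa>0$, then
$\Phi(v)-\Phi_\star$, $x-h(v)$, and $u-v$ decay exponentially. \oprocend
\end{enumerate}
\end{definition}

\section{\algo/}
\label{sec:algo}

The centralized feedback gradient flow for~\eqref{eq:problem} is
\begin{equation}\label{eq:centralized}
\dot v_i=-\alpha\nabla h_i(v_i)\Big(\nabla_1f_i(x_i,\sigma_i)
+\nabla\phi_i(x_i)\sum_{j=1}^NH_{ji}\nabla_2f_j(x_j,\sigma_j)\Big),\qquad u_i=v_i .
\end{equation}
Under direct sensing, only the sum is unavailable to agent $i$. Keeping just the
term $j=i$ gives the Nash-seeking law of~\cite{wang}.

To recover the sum, let each agent hold a vector $\mu_i\in\R^k$. We take $k$ even,
appending a zero component if necessary. For $\omega>0$, define the carriers
\[
a(t):=\sqrt{\tfrac2k}\,\col_{j=1}^{k/2}\begin{bmatrix}\cos j\omega t\\ \sin j\omega t\end{bmatrix},
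\qquad
b(t):=\sqrt{\tfrac2k}\,\col_{j=1}^{k/2}\frac1j\begin{bmatrix}\sin j\omega t\\ -\cos j\omega t\end{bmatrix}.
\]
They satisfy $\norm{a}=1$, $\norm{b}\le1$, $\norm{\dot a}\le k\omega$, and
\begin{equation}\label{eq:carriers}
\dot b=\omega a,\qquad a\T b=0,\qquad
\int_t^{t+2\pi/\omega}aa\T=\frac{2\pi}{k\omega}I .
\end{equation}
Algorithm~\ref{algo} uses them in two filters with states $\eta_i,\zeta_i\in\R^k$.
In a frame rotating with the carriers, these filters are banks of harmonic
oscillators with damping $\ell\ge0$. We set $\ell=0$ until Section~\ref{sec:limits}.

\begin{algorithm}[htpb]
\caption{Local law of agent $i$}
\label{algo}
initialization: $v_i(0)\in\R^{m_i}$, \ $\eta_i(0)=b(0)y_i(0)$, \ $\zeta_i(0)=b(0)s_i(0)$\\
resonators:
\begin{subequations}\label{eq:resonators}
\begin{align}
\dot\eta_i&=\omega a\,y_i-\ell q_i, & q_i&:=\eta_i-b\,y_i,\\
\dot\zeta_i&=\omega a\,s_i-\ell r_i, & r_i&:=\zeta_i-b\,s_i,\\
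u_i&=v_i-\iota_i\,a\T(q_i-\omega\mu_i), & \hat\mu_i&:=r_i/\omega\label{eq:input}
\end{align}
\end{subequations}
optimizer:
\begin{equation}\label{eq:optimizer}
\mu_i=\nabla_2f_i(x_i,\sigma_i),\qquad
\dot v_i=-\alpha\nabla h_i(v_i)\big(\nabla_1f_i(x_i,\sigma_i)+\nabla\phi_i(x_i)\hat\mu_i\big)
\end{equation}
\end{algorithm}

The vector $q_i$ records the past motion of $y_i$, and $r_i$ records that of $s_i$.
Since~\eqref{eq:sensing} is affine, the initialization gives $r=\bA q$ at all times.
The input~\eqref{eq:input} makes the agent oscillate until $q_i=\omega\mu_i$. Then
the oscillation stops, the records persist, and agent $i$ reads
$\hat\mu_i=\sum_jA_{ij}\mu_j$. If $A=H=H\T$, this is the sum
in~\eqref{eq:centralized}.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{ass:plant}--\ref{ass:signal} hold with direct sensing and
$H=H\T$. There is $\bar\omega>0$ and, for each $\omega\in(0,\bar\omega]$, there are
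$\bar\alpha,C>0$ such that, for all $\alpha\in(0,\bar\alpha]$, Algorithm~\ref{algo}
solves~\eqref{eq:problem} and
\begin{multline}\label{eq:bound}
\int_0^\infty\!\big(\alpha\norm{\nabla\Phi(v)}^2+\norm{x-h(v)}^2+\norm{u-v}^2\big)\,dt\\
\le C\big(\Phi(v(0))-\Phi_\star+\norm{x(0)-h(v(0))}^2+\norm{\mu(0)}^2\big).
\end{multline}
Apart from the dependence of $\bar\alpha$ and $C$ on $\omega$, these numbers depend
only on $d$ and the constants in the assumptions. In particular, they do not depend
on $N$.

Moreover, let $\bar v$ be an isolated stationary point and a local minimizer of
$\Phi$, and let $\bar\mu$ be the value of $\mu$ at $x=h(\bar v)$. Then
$(x,v,q)=(h(\bar v),\bar v,\omega\bar\mu)$ is locally asymptotically stable on the
invariant set $\{r=\bA q\}$.
\end{theorem}

The resonators can also drive other optimizers. Under relative sensing, we feed them
the signals that the agents of~\cite{cmn} would transmit. With states
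$w_i=\col(w_i^\sigma,w_i^g)\in\R^{2d}$ initialized at zero and a gain $\beta>0$,
replace~\eqref{eq:optimizer} by
\begin{equation}\label{eq:relative}
\begin{aligned}
\hat\sigma_i&:=w_i^\sigma+\phi_i(x_i),\qquad
\hat g_i:=w_i^g+\nabla_2f_i(x_i,\hat\sigma_i),\qquad
\mu_i=\col(\hat\sigma_i,\hat g_i),\\
\dot w_i&=-\beta\hat\mu_i,\qquad
\dot v_i=-\alpha\nabla h_i(v_i)\big(\nabla_1f_i(x_i,\hat\sigma_i)+\nabla\phi_i(x_i)\hat g_i\big).
\end{aligned}
\end{equation}

\begin{theorem}\label{th:relative}
Let Assumptions~\ref{ass:plant}--\ref{ass:signal} hold with relative sensing. If
$\omega$, $\beta$, and $\alpha$ are chosen small enough, in this order,
then~\eqref{eq:resonators} and~\eqref{eq:relative} solve the aggregative problem.
\end{theorem}

We now drop symmetry. Let the digraph $\GG$ have an edge from $j$ to $i\neq j$
exactly when $H_{ij}\ne0$.

\begin{theorem}\label{th:iff}
Consider direct sensing.
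\begin{enumerate}[label=(\alph*)]
\item Suppose that every edge of $\GG$ lies on a directed cycle. Let
Assumptions~\ref{ass:plant}--\ref{ass:signal} hold, let
$\norm{\nabla_2f_i}\le G_0$, and let $|H_{ij}|\ge H_0>0$ on the edges. Then there is
a finite-dimensional local law with constant gains that solves~\eqref{eq:problem}.
Its design uses $\GG$, the labels of the agents, and the constants above, but not
the entries of $H$.
\item Suppose that some edge lies on no directed cycle. Then there are two problems
with scalar linear plants and strongly convex quadratic $\Phi$, differing only in
the cost of one agent, such that no causal local law reaches the minimizer in both.
This holds even if $H$ is known.
\end{enumerate}
\end{theorem}

The law in part (a) has $O(N^3d)$ resonator states per agent, against $O(d)$ in the
first two theorems.

\section{Closed-Loop System Analysis}
\label{sec:analysis}

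Assumptions~\ref{ass:plant}--\ref{ass:signal} are in force throughout this section.
The analysis has three steps.
\begin{enumerate}[label=(\roman*)]
\item We show that the resonators deliver $\bA\mu$ up to an error.
\item We bound this error and the plant transient by one scalar signal with stable
dynamics, and we show that a slow gradient flow tolerates such a signal.
\item We apply these facts to each of the three laws.
\end{enumerate}

\subsection{System Reformulation}

Since $\dot b=\omega a$, equations~\eqref{eq:resonators} give
\begin{equation}\label{eq:qr}
\dot q_i=-b\,\dot y_i-\ell q_i,\qquad \dot r_i=-b\,\dot s_i-\ell r_i .
\end{equation}
By~\eqref{eq:sensing}, $\dot s=A\dot y$, so
$\frac{d}{dt}(r-\bA q)=-\ell(r-\bA q)$. Hence the set $\{r=\bA q\}$ is invariant.
It contains the initial condition $q=r=0$, and on it
\begin{equation}\label{eq:channel}
\hat\mu=\bA(\mu+\tilde\mu),\qquad \tilde\mu:=q/\omega-\mu .
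\end{equation}
No property of the plants has been used so far.

To study $\tilde\mu$, introduce
\[
\tilde x:=x-h(u),\qquad \bar y_i:=c_i(h_i(v_i)),\qquad
e_i:=\eta_i-b\,\bar y_i-\omega\mu_i .
\]
Using $a\T b=0$, we obtain
\begin{equation}\label{eq:e_relations}
\omega\tilde\mu_i=e_i-b\,(y_i-\bar y_i),\qquad u_i=v_i-\iota_i\,a\T e_i .
\end{equation}
By Assumption~\ref{ass:signal}, there is a measurable
$\theta_i(t)\in[\gamma,\Gamma]$, where $\Gamma:=L_\phi L_h$, such that
\begin{equation}\label{eq:secant}
y_i-\bar y_i=-\theta_i\,a\T e_i+\tilde y_i,\qquad
\tilde y_i:=c_i(x_i)-c_i(h_i(u_i)),\qquad
|\tilde y_i|\le L_\phi\norm{\tilde x_i}.
\end{equation}
Differentiating $e_i$ then gives
\begin{equation}\label{eq:e_dynamics}
\dot e_i=-\omega\theta_i\,aa\T e_i+g_i,\qquad
g_i:=\omega a\,\tilde y_i-b\,\dot{\bar y}_i-\omega\dot\mu_i-\ell q_i .
\end{equation}

\subsection{Preparatory Results}

The first lemma does not depend on the optimizer. For later use, it allows damping
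and a disturbance.

\begin{lemma}\label{lemma:channel}
Let $\xi$ be a locally absolutely continuous signal that has $v$ among its
components, and let $\mu=M(x,\xi)$, where $M$ is $L_M$-Lipschitz. Let
$\dot x=p(x,u)+\nu^x$, with $\nu^x$ bounded and measurable. There is
$\bar\omega\in(0,1]$ and, for each $\omega\in(0,\bar\omega]$, there are
$K,\lambda>0$ and $\bar\ell\in(0,\omega]$ with the following property. For
$\ell\in[0,\bar\ell]$, every solution of~\eqref{eq:resonators} admits a locally
absolutely continuous $\chi\ge0$ such that
\begin{subequations}\label{eq:chi}
\begin{align}
\norm{x-h(v)}+\norm{u-v}+\norm{\tilde\mu}&\le K\chi,\label{eq:chi_a}\\
\dot\chi&\le-\lambda\chi+\|\dot\xi\|+\ell\norm{\mu}+\norm{\nu^x},\label{eq:chi_b}\\
\chi(0)&\le K\big(\norm{x(0)-h(v(0))}+\norm{\tilde\mu(0)}\big).\label{eq:chi_c}
\end{align}
\end{subequations}
Besides $\omega$, the constants depend only on $k$, $L_M$, and the constants in the
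assumptions.
\end{lemma}

See Appendix~\ref{app:channel} for the proof. The transmission error is thus driven
by the \emph{rate of change} of the optimizer, and not by the size of $\mu$, when
$\ell=0$. This is what makes exact convergence possible with constant gains.

\begin{lemma}\label{lemma:descent}
Let $\dot v=-\alpha(\nabla\Phi(v)+e_\nabla)$, and let $\chi,\varpi\ge0$ satisfy
\[
\norm{e_\nabla}\le K\chi+\varpi,\qquad
\dot\chi\le-\lambda\chi+\norm{\dot v}+\alpha\norm{\nabla\Phi(v)}+\varpi .
\]
If $\alpha\le\min\{1,\lambda/(2(K+5)^2)\}$, then $V:=\Phi(v)-\Phi_\star+\chi^2$
satisfies
\begin{equation}\label{eq:Vdot}
\dot V\le-\frac\alpha2\norm{\nabla\Phi(v)}^2-\lambda\chi^2+\Big(1+\frac8\lambda\Big)\varpi^2 .
\end{equation}
\end{lemma}

See Appendix~\ref{app:descent} for the proof. The last lemma absorbs a slow
estimator $w$ into $\chi$.

\begin{lemma}\label{lemma:estimator}
Let $\chi,Y\ge0$ and the constants $\lambda,c,C>0$ satisfy
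\begin{equation}\label{eq:estimator}
\dot\chi\le-\lambda\chi+\norm{\dot v}+\norm{\dot w},\quad
\norm{\dot w}\le C\beta(Y+\chi),\quad
\dot Y\le-c\beta Y+C(\beta\chi+\norm{\dot v}).
\end{equation}
If $\beta\le\lambda/(C+2C^2/c+c/2)$, then
$\chi':=(\chi+2CY/c)/(1+2C^2/c)$ satisfies
$\dot\chi'\le-\frac{c\beta}{2}\chi'+\norm{\dot v}$.
\end{lemma}

See Appendix~\ref{app:estimator} for the proof. From now on, $O(\varphi)$ denotes a
term whose norm is at most a constant times $\varphi$. The constant may depend on
$\omega$, but not on time, the initial condition, $\alpha$, $\beta$, or $\ell$.

\subsection{Proof of Theorem~\ref{th:main}}
\label{sec:proof_main}

The vector $\mu$ in~\eqref{eq:optimizer} is a Lipschitz function of $x$, with
constant $L_M=L(1+L_HL_\phi)$. Apply Lemma~\ref{lemma:channel} with $\xi=v$,
$\ell=0$, and $\nu^x=0$. Since $A=H=H\T$,
\[
\nabla F(x)=\col_i\nabla_1f_i(x_i,\sigma_i)+\nabla\phi(x)\bA\mu .
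\]
By~\eqref{eq:channel}, we have $\dot v=-\alpha(\nabla\Phi(v)+e_\nabla)$ with
\begin{equation}\label{eq:gradient_error}
e_\nabla=\nabla h(v)\big(\nabla F(x)-\nabla F(h(v))+\nabla\phi(x)\bA\tilde\mu\big),
\qquad
\norm{e_\nabla}\le L_h(L+L_\phi L_H)K\chi .
\end{equation}
Lemma~\ref{lemma:descent} with $\varpi=0$ provides $\bar\alpha$ such that, for
$\alpha\le\bar\alpha$,
\begin{equation}\label{eq:Vmain}
\dot V\le-\frac\alpha2\norm{\nabla\Phi(v)}^2-\lambda\chi^2 .
\end{equation}

Hence $\chi$ is bounded, and $\nabla\Phi(v)$, $\chi$, and $\dot v$ are square
integrable on the maximal interval of existence. So $v$ is bounded on bounded
intervals. By~\eqref{eq:chi_a}, the same holds for $x$, then for $\mu$, $q$, and
$r$, and finally for $\eta$ and $\zeta$. The solution therefore exists for all
$t\ge0$. Integrating~\eqref{eq:Vmain} and using~\eqref{eq:chi_a},
\eqref{eq:chi_c}, and $\tilde\mu(0)=-\mu(0)$ gives~\eqref{eq:bound}. None of the
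constants involves $N$. Since $\dot v$ is square integrable, \eqref{eq:chi_b} gives
$\chi\to0$. This proves item (i) of Definition~\ref{def:solves}.

If $\Phi$ is radially unbounded, then $v$ is bounded because $V$ does not increase.
All the other states and $\dot v$ are then bounded too. Thus
$\norm{\nabla\Phi(v(t))}^2$ is uniformly continuous and integrable, and it tends to
zero by Barbalat's lemma~\cite[Lemma~8.2]{khalil}. Every limit point of $v$ is
stationary, which proves item (ii). Under the hypothesis of item (iii),
\eqref{eq:Vmain} gives $\dot V\le-\min\{\alpha\kappa,\lambda\}V$.

For the stability claim, note that~\eqref{eq:Vmain} holds from any initial time and
any point of $\{r=\bA q\}$. Take an arbitrarily small closed ball around $\bar v$
that contains no other stationary point and lies in the interior of a neighborhood
on which $\Phi\ge\Phi(\bar v)$. On its boundary $\Phi>\Phi(\bar v)$, since equality
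would give another local minimizer. By~\eqref{eq:chi_c}, the initial value of
$\Phi(v)-\Phi(\bar v)+\chi^2$ is arbitrarily small near the point in the statement.
This quantity does not increase, so $v$ stays in the ball and $\chi$ stays small.
The argument for item (ii) gives $v\to\bar v$ and $\chi\to0$, and~\eqref{eq:chi_a}
completes the proof. \oprocend

\subsection{Proof of Theorem~\ref{th:relative}}

In~\eqref{eq:relative}, $\mu$ is a Lipschitz function of $x$ and $\xi=\col(v,w)$, so
Lemma~\ref{lemma:channel} applies. Let $\mathbf J$ be the matrix that replaces each
block of a vector in $\R^{Nd}$ by the mean of the blocks. The digraph is balanced
and strongly connected. Hence $\mathbf J\bA=\bA\mathbf J=0$, and there is $c_1>0$
with $\epsilon\T\bA\epsilon\ge c_1\norm{\epsilon}^2$ whenever $\mathbf J\epsilon=0$.
By~\eqref{eq:channel}, $\mathbf Jw^\sigma=\mathbf Jw^g=0$ at all times.

Let $G(x,\hat\sigma):=\col_i\nabla_2f_i(x_i,\hat\sigma_i)$, $\bar x:=h(v)$, and
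$\bar G:=G(\bar x,\mathbf J\phi(\bar x))$. Define
\[
\epsilon_1:=w^\sigma+(I-\mathbf J)\phi(\bar x),\qquad
\epsilon_2:=w^g+(I-\mathbf J)\bar G .
\]
Both lie in the kernel of $\mathbf J$. By~\eqref{eq:chi_a},
\begin{equation}\label{eq:estimates}
\hat\sigma=\mathbf J\phi(\bar x)+\epsilon_1+O(\chi),\qquad
\hat g=\mathbf J\bar G+\epsilon_2+O(\norm{\epsilon_1}+\chi).
\end{equation}
Then~\eqref{eq:channel} gives
\[
\dot w^\sigma=-\beta\bA\epsilon_1+O(\beta\chi),\qquad
\dot w^g=-\beta\bA\epsilon_2+O(\beta\norm{\epsilon_1}+\beta\chi).
\]
The vectors $\phi(\bar x)$ and $\bar G$ are Lipschitz functions of $v$. Therefore
\begin{align*}
\tfrac{d}{dt}\norm{\epsilon_1}&\le-c_1\beta\norm{\epsilon_1}+O(\beta\chi+\norm{\dot v}),\\
\tfrac{d}{dt}\norm{\epsilon_2}&\le-c_1\beta\norm{\epsilon_2}+O(\beta\norm{\epsilon_1}+\beta\chi+\norm{\dot v}).
\end{align*}
For a small constant $c_2>0$, the signal $Y:=\norm{\epsilon_1}+c_2\norm{\epsilon_2}$
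thus satisfies~\eqref{eq:estimator} with $c=c_1/2$.

Finally,
$\nabla F(x)=\col_i\nabla_1f_i(x_i,\sigma_i(x))+\nabla\phi(x)\mathbf JG(x,\mathbf J\phi(x))$.
By~\eqref{eq:estimates}, the vector multiplying $-\alpha\nabla h(v)$
in~\eqref{eq:relative} equals $\nabla F(x)+O(Y+\chi)$, hence
$\nabla F(\bar x)+O(Y+\chi)$. So $e_\nabla=O(Y+\chi)$. Fix $\beta$ as in
Lemma~\ref{lemma:estimator}, and apply Lemma~\ref{lemma:descent} to $\chi'$. This
gives~\eqref{eq:Vmain} with $\chi'$ and $c\beta/2$ in place of $\chi$ and
$\lambda$. Since $w$ differs from a Lipschitz function of $v$ by $O(\chi')$, items
(i)--(iii) follow as in Section~\ref{sec:proof_main}. \oprocend

\subsection{Proof of Theorem~\ref{th:iff}}

\emph{(a)} The graph is a disjoint union of strongly connected graphs, and the
problem splits accordingly. So let $\GG$ be strongly connected. For each $j$, fix a
spanning tree directed away from $j$. Agent $j$ will identify its row of $H$ and
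send the products $H_{jl}\nabla_2f_j$ down this tree.

Let $\sat$ clip every component to the interval with endpoints
$\pm L_H\max\{G_0,1\}$. Let $\inv(z):=z/\max\{z^2,H_0^2\}$, which is bounded,
Lipschitz, and equal to $1/z$ for $|z|\ge H_0$. Agent $i$ has states
$w_i^1,\dots,w_i^N\in\R^{Nd}$, with arbitrary initial values. Divide $\mu_i$ into
$N$ blocks. Agent $i$ puts $\col(1,\sat w_i^1,\dots,\sat w_i^N)$ in block $i$ and
zeros in the others, so Lemma~\ref{lemma:channel} applies with $\xi=\col(v,w)$.
Write block $l$ of $\hat\mu_i$ as $\col(\hat H_{il},R_{il}^1,\dots,R_{il}^N)$.
By~\eqref{eq:channel},
\begin{equation}\label{eq:blocks}
\hat H_{il}=H_{il}+O(\chi),\qquad R_{il}^j=H_{il}\sat w_l^j+O(\chi).
\end{equation}
The law consists of~\eqref{eq:resonators} and
\begin{align*}
\dot w_i^i&=\beta\big(\col_l(\sat(\hat H_{il})\nabla_2f_i(x_i,\sigma_i))-w_i^i\big),\\
\dot w_i^j&=\beta\big(\inv(\hat H_{il})R_{il}^j-w_i^j\big)
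\qquad\text{for $j\ne i$, with $l$ the parent of $i$ in tree $j$},\\
\dot v_i&=-\alpha\nabla h_i(v_i)\Big(\nabla_1f_i(x_i,\sigma_i)+\nabla\phi_i(x_i)\sum_j[w_i^j]_i\Big),
\end{align*}
where $[\,\cdot\,]_i$ is the $i$-th block of size $d$.

With $\bar x:=h(v)$, let
$\bar w^j:=\col_l(H_{jl}\nabla_2f_j(\bar x_j,\sigma_j(\bar x)))$ and
$\epsilon_i^j:=w_i^j-\bar w^j$. The vector $\bar w^j$ is Lipschitz in $v$ and is
unchanged by $\sat$. Since $\nabla_2f_j$, $\sat$, and $\inv$ are bounded and
Lipschitz, \eqref{eq:blocks} gives
\[
\dot w_j^j=-\beta\epsilon_j^j+O(\beta\chi),\qquad
\dot w_i^j=-\beta\epsilon_i^j+\beta(\sat w_l^j-\bar w^j)+O(\beta\chi).
\]
Here $\|\sat w_l^j-\bar w^j\|\le\|\epsilon_l^j\|$. Let $\Lambda_{ij}$ be the depth
of $i$ in tree $j$, and set $Y:=\sum_{i,j}(2N)^{-\Lambda_{ij}}\|\epsilon_i^j\|$.
Every node has fewer than $N$ children, so~\eqref{eq:estimator} holds with $c=1/2$.
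Moreover,
$\sum_j[w_i^j]_i=\sum_jH_{ji}\nabla_2f_j(x_j,\sigma_j)+O(Y+\chi)$. Comparison
with~\eqref{eq:centralized} gives $e_\nabla=O(Y+\chi)$, and we conclude as in the
proof of Theorem~\ref{th:relative}.

\emph{(b)} Let $H_{ji}\ne0$, with no path from $j$ to $i$. Take $d=1$,
$\dot x_l=-x_l+u_l$, and $\phi_l(x_l)=x_l$. Let $f_l=x_l^2/2$ for $l\ne j$, and let
$f_j=x_j^2/2\pm\sigma_j$. The minimizer has $x_i=\mp H_{ji}$. Consider the set
consisting of $i$ and all agents with a path to $i$. These agents sense only one
another, and $j$ is not among them. They form a closed loop of their own, which is
the same for both signs. Hence $x_i$ cannot converge to the correct value in both
problems. \oprocend

\section{Optimality and Robustness}
\label{sec:limits}

\subsection{Convergence Time}

Algorithm~\ref{algo} gives up communication and separates timescales. We show that,
in the worst case, these two choices together cost only a constant factor.

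Let $\mathcal C(\tau,L,\Delta)$ be the class of problems covered by
Theorem~\ref{th:main}, with any $N$, $n_i$, and $m_i$, such that
\[
d=\delta_1=\gamma=L_\phi=L_H=1,\qquad L_h=2,\qquad \delta_2=1/\tau,\qquad L_p=2/\tau .
\]
The plants start at $x(0)=h(v^0)$ for a given $v^0$, and we require
$\Phi(v^0)-\Phi_\star+\norm{\mu(0)}^2/L\le\Delta$, with $\mu$ as
in~\eqref{eq:optimizer}.

A \emph{centralized controller} knows the plants, the maps $\phi_i$, and the
coupling. It observes $x(t)$ and the values and gradients of all $f_i$ at the
current state. From the past observations and a random seed, it produces a locally
bounded input $u(t)$ and a proposed set-point $v(t)$. We ask only that, for each
problem in the class, the closed loop have a unique solution on every finite
interval, depending measurably on the data. Let $T_\varepsilon$ be the Lebesgue
measure of $\{t\ge0\mid\norm{\nabla\Phi(v(t))}>\varepsilon\}$.

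\begin{theorem}\label{th:time}
There are universal constants $c_0,C_0>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Algorithm~\ref{algo}, applied from $v(0)=v^0$ to the costs $f_i/L$ in the time
$t/\tau$ with suitable universal gains, achieves
$T_\varepsilon\le C_0\tau L\Delta/\varepsilon^2$ for all $\varepsilon>0$ and all
problems in $\mathcal C(\tau,L,\Delta)$.
\item If $\varepsilon^2\le c_0L\Delta$, then every centralized controller has
$\mathbb E\,T_\varepsilon\ge c_0\tau L\Delta/\varepsilon^2$ on some problem in
$\mathcal C(\tau,L,\Delta)$.
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:time} for the proof. The hard plant depends on $\varepsilon$,
and its dimension grows as $\varepsilon\to0$.

\subsection{Initialization and Noise}

Undamped resonators never forget an error in $r-\bA q$. Some such defect is
unavoidable, as the following two-agent example shows. Take $\dot x_i=-x_i+u_i$ and
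\begin{equation}\label{eq:two_agents}
\sigma_i=\tfrac12(x_1+x_2)+\sigma_i^0,\qquad
f_i=\tfrac12(x_i-2\vartheta_i)^2+2\vartheta_i\sigma_i,\qquad \vartheta_i\in\{-1,1\}.
\end{equation}
The minimizer is $(\vartheta_1-\vartheta_2,\vartheta_2-\vartheta_1)$, whatever the
offsets. Consider finite-dimensional local laws
\[
\dot\xi_i=\mathcal K_i(t,\xi_i,x_i,\sigma_i,\vartheta_i),\qquad
u_i=\mathcal U_i(t,\xi_i,x_i,\sigma_i,\vartheta_i)
\]
that are continuous and have a common period in $t$. These include the
time-invariant laws.

\begin{theorem}\label{th:impossible}
Suppose that, for all problems~\eqref{eq:two_agents} and all initial conditions,
every solution is bounded and $x(t)$ converges. Then, for some problem and some
initial condition, the limit is at distance at least $1$ from the minimizer.
\end{theorem}

\begin{IEEEproof}
Take a solution for $\vartheta=(1,1)$ and zero offsets, with $x(t)\to x^+$. Its
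shifts by multiples of the period are bounded and uniformly Lipschitz. By the
Arzel\`a--Ascoli theorem, a subsequence of them converges to a solution with
$x\equiv x^+$. In the same way, $\vartheta=(-1,-1)$ gives a solution with
$x\equiv x^-$. Both problems have the minimizer $0$, so we are done unless
$\norm{x^+},\norm{x^-}<1$.

Now let $\vartheta=(1,-1)$. Choose the offsets so that, at $x=(x_1^+,x_2^-)$, agent
$1$ senses what it sensed in the first solution and agent $2$ senses what it sensed
in the second. The trajectory of agent $1$ from the first solution and that of agent
$2$ from the second then form a solution. It stays at $(x_1^+,x_2^-)$, whose
distance from the minimizer $(2,-2)$ exceeds $1$.
\end{IEEEproof}

If the law is exact on the first two problems, the offsets in this proof are zero.
The obstruction is therefore present in the purely aggregative problem.

Theorem~\ref{th:main} obtains optimality and rest by prescribing the initialization.
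A constant input obtains rest without initialization. Damping obtains the remaining
pair of properties.

\begin{theorem}\label{th:robust}
In the setting of Theorem~\ref{th:main}, assume that
$\norm{\mu}\le G_0+G_1\norm{\nabla\Phi(v)}$ whenever $x=h(v)$. Add a disturbance
$\nu^x$ to~\eqref{eq:plant} and a noise $\nu^\sigma$ to the measurement of $\sigma$,
both measurable and of norm at most $\bar\nu$. If $\omega$ and then $\alpha$ are
small enough, there are $\bar\ell,C>0$ such that, for all $\ell\in(0,\bar\ell]$ and
all initial conditions,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\!\big(\norm{\nabla\Phi(v)}^2+\norm{x-h(v)}^2+\norm{u-v}^2\big)\,dt
\le C\Big(\ell G_0+\frac{\bar\nu}{\ell}\Big)^2 .
\]
Under the hypothesis of Definition~\ref{def:solves}(iii), a bound of the same form
holds for $\limsup_{t\to\infty}\big(\Phi(v)-\Phi_\star+\norm{x-h(v)}^2\big)$.
\end{theorem}

\begin{IEEEproof}
Let $\mu$ and $s$ denote the noise-free signals. The applied input differs by
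$O(\bar\nu)$ from the input~\eqref{eq:input} computed with $\mu$. We move this
difference into the disturbance and apply Lemma~\ref{lemma:channel}.

Let $\varrho:=\zeta-\col_i(b\,s_i)-\bA q$, and let $\nu_i^s$ be the noise on $s_i$.
The computation leading to~\eqref{eq:qr} gives
\[
\dot\varrho=-\ell\varrho+\col_i\big((\omega a+\ell b)\nu_i^s\big),\qquad
r-\bA q=\varrho-\col_i(b\,\nu_i^s).
\]
Since $\ell\le\omega\le1$, we get
$\norm{r-\bA q}\le e^{-\ell t}\norm{\varrho(0)}+3\bar\nu/\ell$.
Thus~\eqref{eq:gradient_error} acquires an additional term
$O(\bar\nu/\ell+e^{-\ell t}\norm{\varrho(0)})$.

In~\eqref{eq:chi_b}, we have
$\ell\norm{\mu}\le\ell G_0+\ell G_1\norm{\nabla\Phi(v)}+O(\ell\chi)$. Take
$\bar\ell$ so small that $\bar\ell G_1\le\alpha$ and the last term is at most
$\lambda\chi/2$. Then Lemma~\ref{lemma:descent} applies with $\lambda/2$ in place of
$\lambda$ and
\[
\varpi=O\big(\ell G_0+\bar\nu/\ell+e^{-\ell t}\norm{\varrho(0)}\big).
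\]
Integrating~\eqref{eq:Vdot} excludes finite escape, as in
Section~\ref{sec:proof_main}, and gives the first claim. The second follows from
$\dot V\le-\min\{\alpha\kappa,\lambda/2\}V+O(\varpi^2)$.
\end{IEEEproof}

For small $\bar\nu>0$, the choice $\ell=\sqrt{\bar\nu}$ makes the mean square error
of order $\bar\nu$.

\section{Multi-robot Surveillance and Voltage Control}
\label{sec:examples}

Consider the surveillance task of~\cite{cmn} for planar robots with position loops
$\dot x_i=-x_i+u_i$. With intruders at $o_i\in\R^2$ and weights
$\rho_i\in[\rho_{\min},1]$, $\rho_{\min}>0$, the costs are
\[
f_i=\kappa_1\norm{x_i-o_i}^2-z_{\mathrm{alt}}(x_i)+\kappa_2\norm{x_i-\sigma}^2,
\qquad \sigma=\frac1N\sum_{j=1}^N\rho_jx_j,
\]
where $\kappa_1,\kappa_2>0$. The altitude $z_{\mathrm{alt}}$ may be any function
that is bounded together with its first two derivatives, so the problem can be
nonconvex. Assumptions~\ref{ass:plant}--\ref{ass:signal} hold with
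$\gamma=\rho_{\min}$ and with constants independent of $N$. The function $\Phi$ is a
strongly convex quadratic plus a bounded term with bounded gradient. It is therefore
radially unbounded and satisfies the growth condition of Theorem~\ref{th:robust}.

If the robots sense $\sigma$, Theorem~\ref{th:main} applies with a single frequency.
Each robot has six controller states, as in~\cite{cmn}, and one pair of gains works
for teams of every size. If the robots sense only one coordinate of the relative
positions of their neighbors, Theorem~\ref{th:relative} applies.

In a linearized distribution grid, the bus voltages are $\sigma=Hx+\sigma^0$. Here
$x$ collects the reactive power injections, $H$ is symmetric, and $\sigma^0$ depends
on the loads. Suppose that each inverter tracks its set-point through a loop
satisfying Assumption~\ref{ass:plant}. By Theorem~\ref{th:main}, the inverters reach
the minimizer of any strongly convex total cost satisfying
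Assumption~\ref{ass:cost}. They use local voltage measurements alone, and they need
only a bound on $\norm{H}$. This removes the optimality gap of~\cite{wang} for its
algebraic network model. It does not contradict~\cite{bolognani}, which concerns a
specific class of local laws under hard limits.

\section{Conclusion}

We have shown that stable nonlinear agents can reach the stationary points of a
nonconvex total cost without exchanging messages, and we have characterized the
coupling patterns that allow this. For symmetric coupling, including aggregative
problems, the law is independent of the team size and matches the best worst-case
time of centralized control up to a constant. Exactness relies on a common clock,
noise-free measurements, and a prescribed initialization. The last of these is
unavoidable for continuous periodic laws with bounded states. The results require
the coupling to be static and affine in locally measured outputs. Dynamic or
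nonlinear couplings and hard constraints are not covered.

\appendices

\section{Proof of Lemma~\ref{lemma:channel}}
\label{app:channel}

\emph{Step 1: the plant.} The stacked plant satisfies Assumption~\ref{ass:plant}
with the same constants. Let $T_0:=\ln(2\delta_1)/\delta_2$ and
$B_0:=e^{L_pT_0}+L_h$. For $t\in[t_0,t_0+T_0]$, compare $x$ with the undisturbed
solution that starts from $x(t_0)$ under the constant input $u(t_0)$. Gronwall's
inequality gives
\[
\norm{\tilde x(t)}\le\delta_1e^{-\delta_2(t-t_0)}\norm{\tilde x(t_0)}
+B_0\int_{t_0}^t(\norm{\dot u}+\norm{\nu^x}).
\]
Over a full interval of length $T_0$, the first coefficient is $1/2$. Iterating
backward from $t$, with $\lambda_1:=\ln2/T_0$ and $M_1:=2\max\{\delta_1,B_0\}$, we
obtain $\norm{\tilde x}\le P$, where
\[
\dot P=-\lambda_1P+M_1(\norm{\dot u}+\norm{\nu^x}),\qquad P(0)=M_1\norm{\tilde x(0)}.
\]

\emph{Step 2: the resonator.} Consider~\eqref{eq:e_dynamics} with $g_i=0$ in the
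time $t'=\omega t$, and drop the index. Then
$\frac{d}{dt'}\norm{e}^2\le-2\gamma(a\T e)^2$. Take an interval of length $2\pi$
with initial value $e_0$, and let $S^2$ be the integral of $(a\T e)^2$ over it. On
this interval, $\norm{e-e_0}\le\Gamma\sqrt{2\pi}\,S$. By~\eqref{eq:carriers} and the
triangle inequality in $L^2$,
\[
\sqrt{2\pi/k}\,\norm{e_0}=\|a\T e_0\|_{L^2}\le(1+2\pi\Gamma)S .
\]
Put $\lambda_2:=\gamma/(k(1+2\pi\Gamma)^2)$, and note that $4\pi\lambda_2\le1/2$.
Over the interval, $\norm{e}^2$ is multiplied by at most $1-4\pi\lambda_2$. Since
$\norm{e}$ never increases, the transition matrix of~\eqref{eq:e_dynamics} from
$t_0$ to $t$ has norm at most $2e^{-\lambda_2\omega(t-t_0)}$. The stacked transition
matrix is block diagonal. Hence $\norm{e}\le E$, where
\[
\dot E=-\omega\lambda_2E+2\norm{g},\qquad E(0)=2\norm{e(0)}.
\]

\emph{Step 3: the interconnection.} Let $\ell\le\omega\le1$ and
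$\mathcal I:=\|\dot\xi\|+\ell\norm{\mu}+\norm{\nu^x}$. In this step, constants do
not depend on $\omega$ or $\ell$. We have
\[
\|\dot{\bar y}\|\le\Gamma\|\dot\xi\|,\qquad
\norm{\dot\mu}\le L_M\big(L_pP+\norm{\nu^x}+\|\dot\xi\|\big),\qquad
\norm{q}\le\norm{\mu}+(1+\Gamma)E+L_\phi P,
\]
where the last bound follows from~\eqref{eq:e_relations} and~\eqref{eq:secant}. So
$\norm{g}$ is at most a constant times $\omega P+\ell E+\mathcal I$.
Differentiating $u$ in~\eqref{eq:e_relations} gives
$\norm{\dot u}\le\|\dot\xi\|+\omega(k+\Gamma)E+\norm{g}$. Therefore, for some $C_1$,
\[
\dot P\le-\lambda_1P+C_1(\omega P+\omega E+\mathcal I),\qquad
\dot E\le-\omega\lambda_2E+C_1(\omega P+\ell E+\mathcal I).
\]
Set $C_2:=4C_1/\lambda_2$, $C_3:=C_1(1+C_2)$, and
\[
\bar\omega:=\min\Big\{1,\frac{\lambda_1}{C_3+\lambda_2/2}\Big\},\qquad
\bar\ell:=\omega\min\{1,1/C_2\},\qquad \lambda:=\frac{\omega\lambda_2}{2}.
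\]
For $\omega\le\bar\omega$ and $\ell\le\bar\ell$, we get
\begin{align*}
\tfrac{d}{dt}(P+C_2E)
&\le-(\lambda_1-C_3\omega)P-(C_2\omega\lambda_2-C_1\omega-C_1C_2\ell)E+C_3\mathcal I\\
&\le-\lambda(P+C_2E)+C_3\mathcal I .
\end{align*}
Thus $\chi:=(P+C_2E)/C_3$ satisfies~\eqref{eq:chi_b}. By~\eqref{eq:e_relations}
and~\eqref{eq:secant},
\[
\norm{u-v}\le E,\qquad \norm{x-h(v)}\le P+L_hE,\qquad
\omega\norm{\tilde\mu}\le(1+\Gamma)E+L_\phi P,
\]
which gives~\eqref{eq:chi_a}. Finally,
$\norm{e}\le\omega\norm{\tilde\mu}+L_\phi\norm{x-h(v)}$ and
$\norm{\tilde x}\le\norm{x-h(v)}+L_h\norm{e}$. At $t=0$, these
give~\eqref{eq:chi_c}. \oprocend

\section{Proof of Lemma~\ref{lemma:descent}}
\label{app:descent}

Write $Z:=\norm{\nabla\Phi(v)}$. From $\norm{\dot v}\le\alpha(Z+K\chi+\varpi)$ and
$\alpha\le1$, we obtain
\[
\dot V\le-\alpha Z^2+\alpha(K+4)Z\chi+\alpha Z\varpi-2(\lambda-\alpha K)\chi^2+4\chi\varpi .
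\]
By Young's inequality,
\[
(K+4)Z\chi\le\tfrac14Z^2+(K+4)^2\chi^2,\qquad
Z\varpi\le\tfrac14Z^2+\varpi^2,\qquad
4\chi\varpi\le\tfrac\lambda2\chi^2+\tfrac8\lambda\varpi^2 .
\]
The claim follows because $\alpha(2K+(K+4)^2)\le\alpha(K+5)^2\le\lambda/2$.
\oprocend

\section{Proof of Lemma~\ref{lemma:estimator}}
\label{app:estimator}

Combining the inequalities~\eqref{eq:estimator} gives
\[
\frac{d}{dt}\Big(\chi+\frac{2C}{c}Y\Big)
\le-\Big(\lambda-\beta C-\frac{2\beta C^2}{c}\Big)\chi-C\beta Y
+\Big(1+\frac{2C^2}{c}\Big)\norm{\dot v}.
\]
By the bound on $\beta$, the first two terms sum to at most
$-\frac{c\beta}{2}(\chi+\frac{2C}{c}Y)$. \oprocend

\section{Proof of Theorem~\ref{th:time}}
\label{app:time}

\emph{(a)} After the normalization, all constants in the assumptions are universal.
Take $\omega=\bar\omega$ and $\alpha=\bar\alpha$. In the original units,
\eqref{eq:bound} gives $\int_0^\infty\norm{\nabla\Phi(v)}^2dt\le C_0\tau L\Delta$,
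and Markov's inequality gives the claim.

\emph{(b)} We build an unscaled family with a single agent and $H=0$, and we rescale
it at the end. The symbols introduced here are local to this appendix.

\emph{Step 1: the family.} Fix smooth nondecreasing functions $\psi:\R\to[0,1]$ and
$\varphi:\R\to[0,4]$. Let $\psi=0$ on $(-\infty,1/2]$ and $\psi=1$ on $[1,\infty)$.
Let $\varphi'=1$ on $[-1,1]$ and $\varphi'=0$ outside $[-2,2]$. For $J\ge2$,
$\xi\in\R^J$, and $1\le l\le J$, put
\[
Q_l(\xi):=-\sum_{j=1}^l\psi(\xi_{j-1})\varphi(\xi_j),\qquad \xi_0:=1 .
\]
Then $-4l\le Q_l\le0$, and the Hessian of $Q_l$ is tridiagonal with bounded entries.
So there is a universal $B\ge1$ such that $|\partial_jQ_l|\le B$ and $\nabla Q_l$ is
$B$-Lipschitz.

Let $R:=2B+2$, and let $D\ge32J^2(R+1)^2$ be an integer. Choose a smooth
$1$-Lipschitz map $\rho:\R^D\to\R^D$ that is the identity on the ball of radius $R$
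and satisfies $\norm{\rho}\le R+1$. A radial map has these properties for a suitable
profile. The input is $u=(u^1,\dots,u^J)$ with $u^j\in\R^D$. The plant, with state
$x=(z,w)$, is
\[
\dot z^j=-z^j+\rho(u^j),\qquad \dot w=-w+u,\qquad x(0)=0,\qquad v^0=0 .
\]
The output $\phi=y$ is the first component of $w$, so Assumption~\ref{ass:signal}
holds with $\gamma=1$. For independent uniform unit vectors
$\theta_1,\dots,\theta_J\in\R^D$, define the costs
\[
f^l(z,w):=Q_l(\theta_1\T z^1,\dots,\theta_J\T z^J)+\tfrac14\norm{w}^2 .
\]
Each belongs to $\mathcal C(1,B,4J)$ with this plant. The true cost is $f^J$.

\emph{Step 2: stationary points lie at the end of the chain.} Let
$\xi_j:=\theta_j\T\rho(v^j)$. We claim that
\begin{equation}\label{eq:large_gradient}
\xi_J<1\quad\Longrightarrow\quad\norm{\nabla\Phi(v)}\ge1/2 .
\end{equation}
Let $j$ be the first index with $\xi_j<1$. Then $\psi(\xi_{j-1})=1$, so
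$\partial_jQ_J\le-\varphi'(\xi_j)$. The $j$-th block of $\nabla\Phi(v)$ is
$\partial_jQ_J\,\nabla\rho(v^j)\theta_j+v^j/2$. If $\norm{v^j}>R$, its norm is at
least $R/2-B=1$. Otherwise, its inner product with $\theta_j$ is at most
$-\varphi'(\xi_j)+\xi_j/2$. This is at most $-1/2$ for every $\xi_j<1$, which
proves~\eqref{eq:large_gradient}.

\emph{Step 3: the chain is discovered slowly.} For every input, $\norm{z^j}\le R+1$
and $\norm{\dot z^j}\le2(R+1)$. With $t_l:=l/(8(R+1))$, each $\theta_j\T z^j$
therefore changes by at most $1/4$ on $[t_l,t_{l+1}]$.

Call \emph{run $l$} the closed loop with cost $f^l$, using the same seed for all
$l$. Run $l$ is independent of $\theta_j$ for $j>l$. Let $\mathcal E$ be the event
that, for all $1\le l<j\le J$, run $l$ has $\theta_j\T z^j(t_l)\le1/4$. For fixed
$z^j$, we have $\mathbb E(\theta_j\T z^j)^2=\norm{z^j}^2/D$. Chebyshev's inequality
and a union bound give
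\[
\mathbb P(\mathcal E^c)\le\frac{J^2}{2}\cdot\frac{16(R+1)^2}{D}\le\frac14 .
\]

On $\mathcal E$, we show by induction on $l$ that the following holds on $[0,t_l]$:
run $J$ has $\theta_j\T z^j\le1/2$ for all $j\ge l$, and it coincides with run $l$.
The first assertion implies the second. Indeed, where it holds, $f^J$ and $f^l$ have
the same value and gradient. So run $J$ solves the closed loop of run $l$, and
uniqueness applies. For $l=1$, the first assertion follows from $z(0)=0$ and the
speed bound. If both assertions hold for $l$, then $\mathcal E$ gives
$\theta_j\T z^j(t_l)\le1/4$ in run $J$ for all $j>l$. The speed bound then gives the
first assertion for $l+1$.

Now fix $t\le t_{J-1}$. On $\mathcal E$, the set-point $v(t)$ of run $J$ is that of
run $J-1$. The latter is independent of $\theta_J$, so it satisfies
$\theta_J\T\rho(v^J(t))\ge1$ with probability at most $(R+1)^2/D\le1/4$.
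By~\eqref{eq:large_gradient}, $\norm{\nabla\Phi(v(t))}\ge1/2$ with probability at
least $1/2$. By Fubini's theorem, for some fixed $\theta_1,\dots,\theta_J$, the
expected time spent with $\norm{\nabla\Phi(v)}\ge1/2$ is at least
$(J-1)/(16(R+1))$.

\emph{Step 4: scaling.} Let $r_0:=4B\varepsilon/L$. Replace $\rho$ by
$r_0\rho(\cdot/r_0)$ and $f^l$ by $(Lr_0^2/B)f^l(\cdot/r_0)$, and slow the plant by
the factor $\tau$. The cost gradients become $L$-Lipschitz, the threshold $1/2$
becomes $2\varepsilon$, and the initial gap is at most $64BJ\varepsilon^2/L$. Choose
$J:=\lfloor L\Delta/(64B\varepsilon^2)\rfloor$, so that the problems belong to
$\mathcal C(\tau,L,\Delta)$. If $\varepsilon^2\le L\Delta/(128B)$, then $J\ge2$ and
$J-1\ge L\Delta/(192B\varepsilon^2)$. Hence
\[
\mathbb E\,T_\varepsilon\ge\frac{\tau L\Delta}{3072\,B(R+1)\,\varepsilon^2}.
\tag*{$\square$}
\]

\end{document}
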